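\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bW}{\mathbb{W}_2}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Large deviations for multiscale particle systems: a short proof]{A short proof of the large deviations principle for interacting multiscale particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezemek and Spiliopoulos proved a large deviations principle for the empirical measure of $N$ weakly interacting diffusions in a locally periodic medium whose period vanishes as $N\to\infty$. Their Laplace upper bound requires one of two additional hypotheses, with a separate argument for each. We give one short proof of the whole theorem that requires neither. The limiting control is written as an added velocity. At finitely many times, velocities are assigned to the particles so that their empirical distribution best matches a target. Neither relaxed controls nor Brownian motions have to be carried through the limit.
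\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the large deviations principle (LDP) of Bezemek and Spiliopoulos \cite[Theorem 3.7]{BS} for mean field diffusions in a rapidly oscillating medium. Like theirs, it follows the weak convergence approach of \cite{DE}.

The model consists of $N$ particles in $\R^d$, driven by independent $m$-dimensional Brownian motions $W^i$:
\begin{equation}\label{eq:system}
dX^{i,N}_t=\Bigl[\frac1\epsilon f+b\Bigr](X^{i,N}_t,X^{i,N}_t/\epsilon,\mu^N_t)\,dt+\sigma(X^{i,N}_t,X^{i,N}_t/\epsilon,\mu^N_t)\,dW^i_t,\qquad X^{i,N}_0=x^{i,N}.
\end{equation}
Here $t\in[0,1]$, the coefficients are $1$-periodic in their second argument, and $\mu^N_t$ is the time marginal of $\mu^N=\frac1N\sum_i\delta_{X^{i,N}}$. We study $\mu^N$ when $N\to\infty$ and $\epsilon=\epsilon(N)\to0$ at an arbitrary rate.

For $\epsilon=1$ the LDP goes back to Dawson and G\"artner \cite{DG}, whose diffusion coefficient does not depend on the measure. Budhiraja, Dupuis and Fischer \cite{BDF} allow this dependence, provided that the controlled limit equation has a weak uniqueness property; see also \cite{Fischer,CDFM,Chaintron}. For a single particle, homogenization is classical \cite{BLP}, and small noise large deviations are treated in \cite{DS}. For the joint limit we know of no proof other than that of \cite{BS}. There the Laplace lower bound is proved under the assumptions (A1)--(A6) recalled below, and the upper bound in each of two special cases:
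\begin{enumerate}[label=(\alph*)]
\item $f=0$, $\sigma$ does not depend on the fast variable, $d=m$, the controlled limit equation is assumed to have a weak uniqueness property, and the initial data converge in a stronger sense;
\item $f$ and $\sigma$ do not depend on the slow position.
\end{enumerate}
The proof passes to the limit in the empirical measure of triples consisting of a path, a relaxed control, and a martingale that becomes the limiting Brownian motion. Case (a) then follows \cite{BDF}. Case (b) uses the theory of McKean--Vlasov control \cite{Lacker,CDL} to replace a control by a continuous functional of the Brownian motion. Compactness of the level sets takes a further passage to the limit in a martingale problem.

Our main result, Theorem \ref{thm:main}, is the same LDP under (A1)--(A6) alone. Four changes shorten the proof.
\begin{enumerate}
\item The limiting control is an added velocity $v$, in place of a term $\bar B(x,\mu)u$ with $\bar B$ the effective diffusion coefficient. The limit equation is then Lipschitz uniformly in the control. Gronwall's inequality reduces the upper bound to velocities that are piecewise constant and take finitely many values.
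\item On an interval where $v$ is constant, the law of the solution is determined by the joint law of its past and of $v$. We reproduce this joint law by choosing the best of finitely many assignments of velocities to particles. The joint law of control and noise, which is the main obstacle in \cite{BS}, is never needed.
\item One averaging lemma for two randomly chosen particles handles every oscillating term. The regularity of the cell problem comes from the smoothness of operator inversion.
\item Compactness of the level sets follows from the proofs of the two bounds by a diagonal argument.
\end{enumerate}

Several ingredients are borrowed. The control representation and the use of orthogonal martingales are as in \cite{BDF}. The corrector and the formula for the cheapest fast control are as in \cite{DS,BS}. For single-scale branching diffusions with invertible $\sigma$, Conforti, Tardy and Toma\v{s}evi\'c \cite{CTT} already formulate weak uniqueness for an equation with additive control. Finite-valued step controls are a standard tool \cite{Kushner}, and reproducing conditional laws along a time grid resembles the construction in \cite{BrS}. Pairing a tagged particle with the empirical measure is used in \cite{Sznitman,DR}. The averaging lemma follows Kurtz \cite{Kurtz}, and two copies of the fast variable appear in the doubled corrector problem of \cite{BS2}. The diagonal argument is the usual one for $\Gamma$-limits; compare \cite{Mariani}. No result of \cite{BS} is used.

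Section \ref{sec:notation} contains the assumptions and the control representation, and Section \ref{sec:main} the theorem. Section \ref{sec:rate} rewrites the rate function, and Section \ref{sec:limit} identifies the limits of the controlled system. Sections \ref{sec:lower}, \ref{sec:compact} and \ref{sec:upper} give the lower bound, the compactness of level sets and the upper bound. Section \ref{sec:conclusions} concludes, and Appendix \ref{app:cell} treats the cell problem.

\section{Notation, Assumptions, and the Controlled Process}\label{sec:notation}

Let $\mc X=C([0,1];\R^d)$ with the supremum norm $\|\cdot\|$. For a Polish space $E$, the space $\mc P(E)$ of probability measures carries the Prokhorov metric $d_P$. The space $\mc P_2(\R^d)$ carries the Wasserstein metric $\bW$. We write $\theta_t$ for the time marginals of $\theta\in\mc P(\mc X)$, $\mc L(\cdot)$ for a law, and $\Rightarrow$ for convergence in distribution. Filtrations satisfy the usual conditions. Constants $C$ do not depend on $N$, and we take $N\ge2$ and $\epsilon\le1$.

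For $\bx\in(\R^d)^N$ put $\mu_\bx=\frac1N\sum_j\delta_{x_j}$ and $\nabla_j=\nabla_{x_j}$. We denote Lions derivatives by $\partial_\mu g(\mu)(x')$ and use only the following fact about them \cite[Definition 5.83, Propositions 5.35 and 5.91]{CD}. If $g$ is fully $C^2$, then $\bx\mapsto g(\mu_\bx)$ is $C^2$, and
\begin{equation}\label{eq:lions}
\nabla_jg=\frac1N\partial_\mu g(\mu_\bx)(x_j),\qquad
\nabla_k\nabla_jg=\frac{\mathbf 1_{j=k}}N\nabla_{x'}\partial_\mu g(\mu_\bx)(x_j)+\frac1{N^2}\partial^2_\mu g(\mu_\bx)(x_j,x_k).
\end{equation}

Our assumptions are the following.
\begin{enumerate}[label=(A\arabic*)]
\item The initial points are deterministic, and $\frac1N\sum_i\delta_{x^{i,N}}\to\nu_0$ in $\mc P_2(\R^d)$.
\item The functions $f,b,\sigma$ are bounded and continuous on $\R^d\times\T^d\times\mc P(\R^d)$, and Lipschitz on $\R^d\times\T^d\times\mc P_2(\R^d)$.
\item The matrix $A=\sigma\sigma^\top$ is uniformly positive definite.
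\item For $g=f$ and $g=\sigma$, the map $g(x,y,\cdot)$ is fully $C^2$. The derivatives
\[
\nabla_xg,\quad\nabla_x^2g,\quad\partial_\mu g,\quad\nabla_x\partial_\mu g,\quad\nabla_{x'}\partial_\mu g,\quad\partial_\mu^2g
\]
exist and are jointly continuous in their arguments, with $\mu\in\mc P(\R^d)$. Uniformly in $(x,y,\mu)$, the first two are bounded, the next three are bounded in $L^2(\mu)$, and the last is bounded in $L^2(\mu\otimes\mu)$.
\end{enumerate}
The fast generator is $L_{x,\mu}=f(x,\cdot,\mu)\cdot\nabla_y+\frac12A(x,\cdot,\mu):\nabla_y^2$. By Lemma \ref{lem:elliptic} it has a unique invariant probability measure $\pi_{x,\mu}$ on $\T^d$. For a function $g(x,y,\mu)$ write $\bar g(x,\mu)=\int g(x,y,\mu)\,\pi_{x,\mu}(dy)$.
\begin{enumerate}[label=(A\arabic*),start=5]
\item The centering condition $\bar f=0$ holds.
\end{enumerate}
The corrector $\Phi(x,y,\mu)\in\R^d$ is then the unique solution of $L_{x,\mu}\Phi=-f$, $\bar\Phi=0$. Set
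\[
S=(\Id+\nabla_y\Phi)\sigma,\qquad \beta=(\Id+\nabla_y\Phi)b+\nabla_x\Phi\,f+A:\nabla_x\nabla_y\Phi,\qquad \bar D=\overline{SS^\top},\qquad \bar B=\bar D^{1/2},
\]
where second order operators act on each component of $\Phi$. In \cite{BS}, $\bar D$ is defined as the average of $SS^\top-L_{x,\mu}(\Phi\otimes\Phi)$, which is the same matrix.
\begin{enumerate}[label=(A\arabic*),start=6]
\item The matrix $\bar D$ is uniformly positive definite.
\end{enumerate}
These conditions hold throughout. They are contained in the standing assumptions of \cite{BS}, which also ask that the derivatives in (A4) be H\"older continuous in $y$. Conditions imposed for $\mu\in\mc P_2(\R^d)$ in (A3), (A5) and (A6) extend to $\mc P(\R^d)$ by continuity.

\subsection{The Controlled Process}
The variational formula of \cite{BoD}, in the form of \cite[Theorem 8.3]{BD}, states that for a Brownian motion $W$ and a bounded Borel functional $G$,
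\[
-\log\E e^{-G(W)}=\inf_u\E\Bigl[\frac12\int_0^1|u|^2dt+G\Bigl(W+\int_0^\cdot u\,dt\Bigr)\Bigr].
\]
The infimum is over progressively measurable $u$ for which $\int_0^1|u|^2dt$ is essentially bounded. Call this class $\mc U_N$ when $W=(W^1,\dots,W^N)$.

For fixed $N$, \eqref{eq:system} has bounded Lipschitz coefficients, so its solution is a Borel function of $W$. By Girsanov's theorem, the same function evaluated at $W+\int_0^\cdot u\,dt$ is the unique solution of
\begin{equation}\label{eq:controlled}
d\bar X^i_t=\frac1\epsilon f^i_t\,dt+dU^i_t,\qquad dU^i_t=\bigl(b^i_t+\sigma^i_tu_i(t)\bigr)dt+\sigma^i_t\,dW^i_t,\qquad \bar X^i_0=x^{i,N}.
\end{equation}
Here and below $\bar\mu^N=\frac1N\sum_i\delta_{\bar X^i}$, $\bar Y^i=\bar X^i/\epsilon \bmod 1$, and $g^i_t=g(\bar X^i_t,\bar Y^i_t,\bar\mu^N_t)$ for any function $g$. Thus, for $F\in C_b(\mc P(\mc X))$,
\begin{equation}\label{eq:rep}
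-\frac1N\log\E e^{-NF(\mu^N)}=\inf_{u\in\mc U_N}\bigl\{\mc J_N(u)+\E F(\bar\mu^N)\bigr\},\qquad \mc J_N(u)=\frac1{2N}\sum_{i=1}^N\E\int_0^1|u_i|^2dt.
\end{equation}

\section{Statement of the Main Results}\label{sec:main}

We first recall the rate function of \cite{BS}.

\begin{definition}\label{def:rate}
On some filtered probability space, let $W$ be a $d$-dimensional Brownian motion, $X$ a continuous adapted process with $X_0\sim\nu_0$, and $\rho$ a predictable $\mc P(\T^d\times\R^m)$-valued process. Put $\theta=\mc L(X)$. The triple $(X,\rho,W)$ is \emph{admissible} if its cost $\frac12\E\int_0^1\!\int|z|^2\rho_t(dy\,dz)\,dt$ is finite, the $\T^d$-marginal of $\rho_t$ is $\pi_{X_t,\theta_t}$ for almost every $(t,\omega)$, and
\[
dX_t=\Bigl[\bar\beta(X_t,\theta_t)+\int S(X_t,y,\theta_t)z\,\rho_t(dy\,dz)\Bigr]dt+\bar B(X_t,\theta_t)\,dW_t.
\]
For $\theta\in\mc P(\mc X)$, let $I(\theta)$ be the infimum of the cost over admissible triples with $\mc L(X)=\theta$, where $\inf\emptyset=\infty$.
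\end{definition}

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A6)}. Then $I$ has compact level sets, and for every $F\in C_b(\mc P(\mc X))$,
\begin{equation}\label{eq:laplace}
\lim_{N\to\infty}-\frac1N\log\E e^{-NF(\mu^N)}=\inf_{\theta\in\mc P(\mc X)}\{I(\theta)+F(\theta)\}.
\end{equation}
Hence $\{\mu^N\}$ satisfies the LDP on $\mc P(\mc X)$ with speed $N$ and good rate function $I$.
\end{theorem}

The last sentence is the equivalence of the Laplace principle and the LDP \cite[Theorem 1.2.3]{DE}. The rest follows from two statements about \eqref{eq:controlled}, which are proved in Sections \ref{sec:limit} and \ref{sec:upper} respectively.

\begin{proposition}\label{prop:liminf}
Let $u^N\in\mc U_N$ be given along a sequence $N\to\infty$, with $\sup_N\mc J_N(u^N)<\infty$. Then there are a random measure $\theta$ and a random variable $\mc R\ge I(\theta)$ such that, along a subsequence, $\bar\mu^N\Rightarrow\theta$ and $\E\mc R\le\liminf\mc J_N(u^N)$.
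\end{proposition}

\begin{proposition}\label{prop:recovery}
Let $I(\theta)<\infty$ and $\eta>0$. There are $\theta'\in\mc P(\mc X)$ with $d_P(\theta,\theta')<\eta$ and controls $u^N\in\mc U_N$ such that $\bar\mu^N\to\theta'$ in probability and $\lim\mc J_N(u^N)<I(\theta)+\eta$.
\end{proposition}

\begin{remark}
The theorem covers rough potentials whose profile varies with the position. Take $\sigma=\Id$ and $f=-\nabla_yP(x,y)$, with $P\in C_b^\infty$ and $\nabla_x\nabla_yP\not\equiv0$. Then $\pi_{x,\mu}$ has density proportional to $e^{-2P(x,\cdot)}$, which gives (A5). This density is bounded below, so $\xi\cdot\bar D\xi\ge C^{-1}\int|\xi+\nabla_y(\xi\cdot\Phi)|^2dy\ge C^{-1}|\xi|^2$, which is (A6). This model belongs to neither case (a) nor case (b).
\end{remark}

\section{An Alternative Form of the Rate Function}\label{sec:rate}

For a predictable $\R^d$-valued process $v$ with $\E\int_0^1|v|^2dt<\infty$, consider
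\begin{equation}\label{eq:additive}
dX_t=\bigl[\bar\beta(X_t,\mc L(X_t))+v_t\bigr]dt+\bar B(X_t,\mc L(X_t))\,dW_t,\qquad X_0\sim\nu_0,
\end{equation}
with the cost
\[
\mc J(X,v)=\frac12\E\int_0^1\bigl|\bar B^{-1}(X_t,\mc L(X_t))v_t\bigr|^2dt.
\]
The next proposition is a variant of \cite[Proposition 5.3]{BS}.

\begin{proposition}\label{prop:additive}
$I(\theta)$ is the infimum of $\mc J(X,v)$ over all solutions $(X,v,W)$ of \eqref{eq:additive} with $\mc L(X)=\theta$.
\end{proposition}

\begin{proof}
Fix $(x,\mu)$. Suppose that $\rho\in\mc P(\T^d\times\R^m)$ has first marginal $\pi_{x,\mu}$ and a finite second moment. With $v=\int Sz\,d\rho$, expanding the square gives
\[
0\le\int|z-S^\top\bar D^{-1}v|^2d\rho=\int|z|^2d\rho-|\bar B^{-1}v|^2.
\]
Conversely, given $v$, the measure $\rho=\pi_{x,\mu}(dy)\,\delta_{S^\top\bar D^{-1}v}(dz)$ satisfies $\int Sz\,d\rho=v$ and gives equality. Apply both remarks at $(x,\mu)=(X_t,\theta_t)$.
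\end{proof}

\begin{lemma}\label{lem:stability}
Given $X_0$, $W$ and $v$, equation \eqref{eq:additive} has a unique solution $X$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $X'$ be the solution with $v'$ in place of $v$. If $\E\int_0^1|v'-v|^2dt\to0$, then $\E\|X'-X\|^2\to0$ and $\mc J(X',v')\to\mc J(X,v)$.
\item If $v$ equals an $\mc F_s$-measurable vector $a$ on $(s,t]$, then the law of $(X_{\cdot\wedge s},a)$ determines the law of $(X_{\cdot\wedge t},a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:cell}, $\bar\beta$, $\bar B$ and $\bar B^{-1}$ are bounded and Lipschitz. Since $\bW^2(\mc L(X_r),\mc L(X'_r))\le\E|X_r-X'_r|^2$, Doob's inequality gives
\[
\E\sup_{r\le t}|X_r-X'_r|^2\le C\int_0^t\E|X_r-X'_r|^2dr+C\,\E\int_0^1|v-v'|^2dr.
\]
Gronwall's inequality yields uniqueness and the first claim of (i). The second claim follows by dominated convergence. The same estimate makes the Picard iteration converge, which gives existence. For (ii), run the iteration on $[s,t]$, starting from the constant path $X_s$. It uses only $X_s$, $a$ and the increments of $W$ after time $s$, and these increments are independent of $(X_{\cdot\wedge s},a)$.
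\end{proof}

\section{Limiting Behavior of the Controlled Empirical Measure}\label{sec:limit}

In this section $u=u^N\in\mc U_N$ and $\sup_N\mc J_N(u^N)<\infty$. Define
\[
V^i_t=\int_0^tS^i_su_i(s)\,ds,\qquad M^i_t=\int_0^tS^i_s\,dW^i_s,\qquad Q^N=\frac1N\sum_{i=1}^N\delta_{(\bar X^i,V^i)}\in\mc P(\mc X^2).
\]
Let $(\kappa,\kappa')$ be a uniformly chosen pair of distinct indices, independent of everything else. Expectations include this choice, so that $\mc J_N(u)=\frac12\E\int_0^1|u_\kappa|^2dt$.

\subsection{Tightness}
Put $\Psi(x,y,\bx)=\Phi(x,y,\mu_\bx)$. By Proposition \ref{prop:cell}, $\Psi$ is $C^2$, we have $\nabla_j\Psi=\frac1N\Lambda(x,y,x_j,\mu_\bx)$ for a continuous function $\Lambda$ that does not depend on $N$, and
\begin{equation}\label{eq:Psibounds}
\sum_j\bigl(|\nabla_j\Psi|^2+|\nabla_x\nabla_j\Psi|^2+|\nabla_y\nabla_j\Psi|^2\bigr)\le\frac CN,\qquad |\nabla_x^2\Psi|+\sum_j|\nabla_j^2\Psi|\le C.
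\end{equation}
In particular, the processes $K^{ij}_t=\Lambda(\bar X^i_t,\bar Y^i_t,\bar X^j_t,\bar\mu^N_t)f^j_t$ satisfy
\begin{equation}\label{eq:Kbound}
\frac1N\sum_j|K^{ij}_t|^2\le C.
\end{equation}

\begin{lemma}\label{lem:tight}
We have
\begin{equation}\label{eq:decomposition}
\bar X^i_t=x^{i,N}+\int_0^t\Bigl(\beta^i_s+\frac1N\sum_jK^{ij}_s\Bigr)ds+V^i_t+M^i_t+R^i_t,\qquad \E\|R^\kappa\|^2\le C\Bigl(\epsilon^2+\frac1N\Bigr).
\end{equation}
The sequences $(\bar X^\kappa,V^\kappa)$ and $Q^N$ are tight.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\bar X^i_t+\epsilon\Psi(\bar X^i_t,\bar Y^i_t,\bar X^1_t,\dots,\bar X^N_t)$. The terms of order $1/\epsilon$ cancel because $L_{x,\mu}\Phi=-f$. What remains is \eqref{eq:decomposition}, with
\begin{align*}
R^i_t={}&\epsilon(\Phi^i_0-\Phi^i_t)+\epsilon\int_0^t\Bigl(\nabla_x\Psi\,dU^i+\sum_j\nabla_j\Psi\,dU^j\Bigr)\\
&+\int_0^t\Bigl[A^i:\Bigl(\nabla_y\nabla_i\Psi+\epsilon\nabla_x\nabla_i\Psi+\frac\epsilon2\nabla_x^2\Psi\Bigr)+\frac\epsilon2\sum_jA^j:\nabla_j^2\Psi\Bigr]ds.
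\end{align*}
The functions $\Phi$ and $\nabla_x\Phi$ are bounded. By \eqref{eq:Psibounds}, the last integrand is $O(\epsilon+N^{-1/2})$. The first integral has bounded quadratic variation, and its drift is at most $C\bigl(1+|u_i|+(\frac1N\sum_j|u_j|^2)^{1/2}\bigr)$. This proves the bound on $R^\kappa$.

With $i=\kappa$, every term on the right of \eqref{eq:decomposition} is tight. The initial point converges in law, and the integrand is bounded by \eqref{eq:Kbound}. We also have $|V^\kappa_t-V^\kappa_s|\le C|t-s|^{1/2}\|u_\kappa\|_{L^2}$ and $\E|M^\kappa_t-M^\kappa_s|^4\le C|t-s|^2$. Thus $(\bar X^\kappa,V^\kappa)$ is tight. Its law is the mean of $Q^N$, and random probability measures with tight means are tight \cite[Proposition I.2.2 and its proof]{Sznitman}.
\end{proof}

\subsection{Averaging}

\begin{lemma}\label{lem:averaging}
Let $g(x,y,x',y',\mu)$ be continuous, with $\iint g\,\pi_{x,\mu}(dy)\,\pi_{x',\mu}(dy')=0$ for all $x,x',\mu$. Then, for every $t$,
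\[
\int_0^tg(\bar X^\kappa_s,\bar Y^\kappa_s,\bar X^{\kappa'}_s,\bar Y^{\kappa'}_s,\bar\mu^N_s)\,ds\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
The measures $\Gamma^N=ds\,\delta_{(\bar Y^\kappa_s,\bar Y^{\kappa'}_s)}$ lie in the compact set of probability measures on $[0,1]\times\T^{2d}$ with Lebesgue time marginal. By tightness we may assume that $(\bar X^\kappa,\bar X^{\kappa'},\bar\mu^N,\Gamma^N)\Rightarrow(X,X',\theta,ds\,\Gamma_s)$. For any continuous $g$, the integral in the lemma is a continuous function of this quadruple, since convergence of the first three entries makes the integrands converge uniformly on $[0,1]\times\T^{2d}$. It therefore converges in distribution to
\begin{equation}\label{eq:Gammalimit}
\int_0^t\!\int g(X_s,y,X'_s,y',\theta_s)\,\Gamma_s(dy\,dy')\,ds.
\end{equation}
So it suffices to show that, almost surely, $\Gamma_s=\pi_{X_s,\theta_s}\otimes\pi_{X'_s,\theta_s}$ for almost every $s$.

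Take $\varphi\in C^2(\T^{2d})$ and $g=(L_{x,\mu}+L_{x',\mu})\varphi$, where the two operators act on $y$ and $y'$ respectively. Since $\kappa\ne\kappa'$, It\^o's formula gives
\[
\int_0^tg\,ds=\epsilon^2\varphi(\bar Y^\kappa_s,\bar Y^{\kappa'}_s)\Big|_0^t-\epsilon\int_0^t\bigl(\nabla_y\varphi\cdot dU^\kappa+\nabla_{y'}\varphi\cdot dU^{\kappa'}\bigr),
\]
which is $O(\epsilon)$ in $L^1$. Hence \eqref{eq:Gammalimit} vanishes almost surely, simultaneously for all rational $t$ and all $\varphi$ in a countable dense set. For almost every $s$, the measure $\Gamma_s$ is thus invariant for $L_{X_s,\theta_s}+L_{X'_s,\theta_s}$. So is the product measure, and the two coincide by Lemma \ref{lem:elliptic} on $\T^{2d}$.
\end{proof}

We draw two consequences. For every $t$ and every bounded continuous $g(x,y,\mu)$,
\begin{equation}\label{eq:averaged}
\int_0^t\bigl[g^\kappa_s-\bar g(\bar X^\kappa_s,\bar\mu^N_s)\bigr]ds\to0\quad\text{and}\quad\frac1N\sum_j\int_0^tK^{\kappa j}_s\,ds\to0\qquad\text{in }L^1.
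\end{equation}
The first is the lemma for $g-\bar g$. For the second, (A5) lets us apply the lemma to $\Lambda(x,y,x',\mu)f(x',y',\mu)$. Thus $\int_0^tK^{\kappa\kappa'}ds\to0$ in probability, and also in $L^1$, because \eqref{eq:Kbound} bounds it in $L^2$. This controls the terms with $j\ne\kappa$. The term with $j=\kappa$ is $O(N^{-1/2})$ by \eqref{eq:Kbound}.

\subsection{Identification of the Limit}

\begin{proposition}\label{prop:limit}
Suppose that $Q^N\Rightarrow Q$. The following holds almost surely. Under $Q$, with the usual augmentation of the filtration of the coordinates $(X,V)$, we have $V=\int_0^\cdot v\,dt$ and $(X,v,W)$ solves \eqref{eq:additive} for some $v$ and some Brownian motion $W$. Moreover, the cost $\mc R=\mc J(X,v)$ computed under $Q$ satisfies $\E\mc R\le\liminf\mc J_N(u^N)$.
\end{proposition}

\begin{proof}
For bounded continuous $H$ and $G$ we have $\E[H(Q^N)G(\bar X^\kappa,V^\kappa)]=\E[H(Q^N)\int G\,dQ^N]$. Hence $(Q^N,\bar X^\kappa,V^\kappa)\Rightarrow(Q,X,V)$, where $(X,V)$ has conditional law $Q$ given $Q$. Let $\theta$ be the first marginal of $Q$. By (A1), $\theta_0=\nu_0$.

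\emph{Step 1: the noise.} Put
\[
M_t=X_t-X_0-\int_0^t\bar\beta(X_s,\theta_s)\,ds-V_t.
\]
Let $Z$ be an entry of $M$ or of $MM^\top-\int_0^\cdot\bar D(X_s,\theta_s)\,ds$. Let $Z^i$ be the same entry of $M^i$ or of $M^i(M^i)^\top-\int_0^\cdot(SS^\top)^i_s\,ds$. By \eqref{eq:decomposition} and \eqref{eq:averaged}, for any $s<t$,
\[
(Q^N,\bar X^\kappa,V^\kappa,Z^\kappa_s,Z^\kappa_t)\Rightarrow(Q,X,V,Z_s,Z_t).
\]
Each $Z^i$ is a stochastic integral against $W^i$ alone, and $\E|Z^i_1|^2\le C$. If $G$ depends only on the paths up to time $s$, the $N$ variables $G(\bar X^i,V^i)(Z^i_t-Z^i_s)$ are therefore orthogonal. By the Cauchy--Schwarz inequality,
\[
\bigl|\E\bigl[H(Q^N)G(\bar X^\kappa,V^\kappa)(Z^\kappa_t-Z^\kappa_s)\bigr]\bigr|\le CN^{-1/2}.
\]
The $L^2$ bound lets us pass to the limit. Since $H$ is arbitrary, $\E^Q[G\,(Z_t-Z_s)]=0$ almost surely. Use all rational $s<t$ and, for each $s$, a countable multiplicative family of functions $G$ that contains $1$ and generates the past. It follows that, almost surely, the continuous process $Z$ is a $Q$-martingale. Thus $M$ is a $Q$-martingale with bracket $\int_0^\cdot\bar D(X_s,\theta_s)\,ds$. By L\'evy's theorem, $W=\int_0^\cdot\bar B^{-1}(X_s,\theta_s)\,dM_s$ is a Brownian motion, and $M=\int_0^\cdot\bar B\,dW$.

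\emph{Step 2: the cost.} For a deterministic step function $h:[0,1]\to\R^d$, consider the continuous functional
\[
\mc E_h(\theta,X,V)=\int_0^1h\cdot dV-\frac12\int_0^1h\cdot\bar D(X_t,\theta_t)h\,dt.
\]
The inequality $h\cdot Su-\frac12|S^\top h|^2\le\frac12|u|^2$, together with \eqref{eq:averaged} for $g=SS^\top$, gives
\[
\mc E_h(\bar\mu^N,\bar X^\kappa,V^\kappa)\le\frac12\int_0^1|u_\kappa|^2dt+o(1),
\]
where the error tends to zero in $L^1$. Let $\mc E$ be the supremum of $\mc E_h$ over the countably many $h$ with rational values and jump times. Apply Fatou's lemma to the maximum over finitely many $h$, one of them zero, and then use monotone convergence. The result is
\[
\E\bigl[\E^Q\mc E(\theta,X,V)\bigr]\le\liminf\mc J_N(u^N)<\infty.
\]
Where $\mc E$ is finite, the map $h\mapsto\int h\cdot dV$ is bounded for the $L^2$ norm. Then $V=\int_0^\cdot v\,dt$ with $v\in L^2$, and optimizing over $h$ gives $\mc E=\frac12\int_0^1|\bar B^{-1}(X_t,\theta_t)v_t|^2dt$. The left derivative of $V$, set to zero where it does not exist, is a predictable version of $v$. By Step 1, $(X,v,W)$ solves \eqref{eq:additive}, and $\mc R=\E^Q\mc E$.
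\end{proof}

Proposition \ref{prop:liminf} follows. Indeed, $Q^N$ is tight, its first marginal is $\bar\mu^N$, and $\mc R\ge I(\theta)$ by Proposition \ref{prop:additive}.

\section{The Laplace Principle Lower Bound}\label{sec:lower}

Let $\ell=\liminf-\frac1N\log\E e^{-NF(\mu^N)}$. By \eqref{eq:rep}, there are controls along a subsequence with $\mc J_N(u^N)+\E F(\bar\mu^N)\to\ell$. Their costs are bounded because $F$ is bounded. Proposition \ref{prop:liminf} gives
\[
\ell\ge\E[\mc R+F(\theta)]\ge\inf(I+F).
\]

\section{Compactness of Level Sets}\label{sec:compact}

Let $I(\theta^k)\le r<\infty$ for all $k$. By Proposition \ref{prop:recovery}, we can choose $N_1<N_2<\cdots$ and controls such that
\[
\mc J_{N_k}(u^{N_k})\le r+\frac1k,\qquad \E\,d_P(\bar\mu^{N_k},\theta^k)\le\frac1k.
\]
By Proposition \ref{prop:liminf}, along a subsequence $\bar\mu^{N_k}\Rightarrow\theta$, where $I(\theta)\le\mc R$ and $\E\mc R\le r$. Then also $\theta^k\Rightarrow\theta$. Since the $\theta^k$ are deterministic, so is $\theta$. Therefore $\theta^k\to\theta$ along the subsequence, and $I(\theta)\le r$.

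\section{The Laplace Principle Upper Bound}\label{sec:upper}

Inserting the controls of Proposition \ref{prop:recovery} into \eqref{eq:rep} gives
\[
\limsup_{N\to\infty}-\frac1N\log\E e^{-NF(\mu^N)}\le I(\theta)+\eta+F(\theta').
\]
Letting $\eta\to0$ and minimizing over $\theta$ gives the upper bound in \eqref{eq:laplace}. It remains to prove the proposition, for which we need an elementary fact.

\begin{lemma}\label{lem:marking}
Let $\mathsf A\subset\R^d$ be finite and $\lambda\in\mc P(\mc X\times\mathsf A)$. Suppose that $\frac1N\sum_i\delta_{\phi^{i,N}}$ converges to the first marginal of $\lambda$, where $\phi^{i,N}\in\mc X$. Then
\[
\min_{(a^1,\dots,a^N)\in\mathsf A^N}d_P\Bigl(\frac1N\sum_i\delta_{(\phi^{i,N},a^i)},\lambda\Bigr)\to0.
\]
\end{lemma}

\begin{proof}
Given $\delta>0$, partition $\mc X$ into continuity sets $E_0,\dots,E_q$ of the first marginal, such that $E_0$ has mass less than $\delta$ and the others have diameter less than $\delta$. The fraction of the paths lying in $E_l$ tends to $\lambda(E_l\times\mathsf A)$. We can therefore choose the $a^i$ so that the fraction of pairs lying in $E_l\times\{a\}$ tends to $\lambda(E_l\times\{a\})$, for all $l$ and $a$. The Prokhorov distance is then eventually at most $\delta$.
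\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:recovery}]
\emph{Step 1: a simple target.} By Proposition \ref{prop:additive}, there is a solution of \eqref{eq:additive} with law $\theta$ and cost less than $I(\theta)+\eta$. Processes of the form
\[
v'=\sum_{k=0}^{n-1}a_k\mathbf 1_{(t_k,t_{k+1}]},\qquad t_k=k/n,
\]
where $a_k$ is $\mc F_{t_k}$-measurable with values in a finite set $\mathsf A\subset\R^d$, are dense among square integrable predictable processes. By Lemma \ref{lem:stability}(i), we can choose one whose solution $X'$ satisfies
\[
d_P(\theta,\theta')<\eta\quad\text{for }\theta'=\mc L(X'),\qquad \mc J(X',v')<I(\theta)+\eta.
\]

\emph{Step 2: the controls.} We construct the system one interval at a time. At time $t_k$, choose $(a^1_k,\dots,a^N_k)\in\mathsf A^N$ to minimize the Prokhorov distance between
\[
\lambda^N_k=\frac1N\sum_i\delta_{(\bar X^i_{\cdot\wedge t_k},\,a^i_k)}\qquad\text{and}\qquad\lambda_k=\mc L(X'_{\cdot\wedge t_k},a_k).
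\]
Ties are broken by a fixed ordering, so the choice is a measurable function of the past. On $(t_k,t_{k+1}]$, use
\begin{equation}\label{eq:feedback}
u_i(t)=(S^\top\bar D^{-1})^i_t\,a^i_k.
\end{equation}
By Proposition \ref{prop:cell}, the resulting equation \eqref{eq:controlled} has bounded Lipschitz coefficients. This defines a bounded control $u^N\in\mc U_N$, and Section \ref{sec:limit} applies. Since $SS^\top\bar D^{-1}$ has average $\Id$, \eqref{eq:averaged} gives
\begin{equation}\label{eq:slope}
V^\kappa_t-V^\kappa_{t_k}-(t-t_k)a^\kappa_k\to0\quad\text{in }L^1,\qquad t\in[t_k,t_{k+1}].
\end{equation}

\emph{Step 3: convergence.} Define $\tilde\lambda^N_k$ and $\tilde\lambda_k$ in the same way as $\lambda^N_k$ and $\lambda_k$, but with the paths stopped at $t_{k+1}$. We show by induction on $k$ that $\tilde\lambda^N_k\to\tilde\lambda_k$ in probability.

The first marginal of $\lambda^N_k$ converges in probability to that of $\lambda_k$. This follows from (A1) if $k=0$, and from the induction hypothesis otherwise. Lemma \ref{lem:marking}, applied along almost surely convergent subsequences, shows that $\lambda^N_k\to\lambda_k$ in probability.

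Take any subsequence along which $Q^N\Rightarrow Q$, and put $a=n(V_{t_{k+1}}-V_{t_k})$. By \eqref{eq:slope} at $t=t_{k+1}$, the measures $\lambda^N_k$ and $\tilde\lambda^N_k$ converge, jointly with $Q^N$, to the laws under $Q$ of
\[
(X_{\cdot\wedge t_k},a)\qquad\text{and}\qquad(X_{\cdot\wedge t_{k+1}},a).
\]
The first of these laws is therefore $\lambda_k$ almost surely. By Proposition \ref{prop:limit} and \eqref{eq:slope}, under $Q$ the process $X$ solves \eqref{eq:additive} with $v=a$ on $(t_k,t_{k+1}]$. The vector $a$ is the right derivative of $V$ at $t_k$, so it is measurable at time $t_k$ by right continuity of the filtration. Lemma \ref{lem:stability}(ii) now shows that the second law is $\tilde\lambda_k$. Since $Q^N$ is tight, this completes the induction. The case $k=n-1$ gives $\bar\mu^N\to\theta'$ in probability.

\emph{Step 4: the cost.} The matrix $\bar D^{-1}SS^\top\bar D^{-1}$ has average $\bar D^{-1}$. By \eqref{eq:feedback} and \eqref{eq:averaged},
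\[
\mc J_N(u^N)=\frac12\sum_{k=0}^{n-1}\E\int_{t_k}^{t_{k+1}}\bigl|\bar B^{-1}(\bar X^\kappa_t,\bar\mu^N_t)\,a^\kappa_k\bigr|^2dt+o(1).
\]
The $k$th term is the expectation of a bounded continuous function of $\tilde\lambda^N_k\in\mc P(\mc X\times\mathsf A)$. By Step 3, $\mc J_N(u^N)\to\mc J(X',v')<I(\theta)+\eta$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Conclusions and Future Work}\label{sec:conclusions}

The LDP of \cite{BS} holds under its standing assumptions alone, so the fast drift and the diffusion may depend on the position, the fast variable and the measure at once. We have not settled the weak uniqueness question raised in \cite{BS} for the equation with control $\bar B(x,\mu)u$; the theorem does not depend on it. The Dawson--G\"artner form of the rate function obtained in \cite[Section 5.2]{BS} is a separate result, which we have neither used nor reproved. The continuity of the cost in Lemma \ref{lem:stability} relies on the boundedness of $\bar B^{-1}$, so models with a degenerate effective diffusion would need a further idea.

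\appendix
\section{On the Cell Problem}\label{app:cell}

Fix a dimension $n$ and $p>n$. Let $\mc O$ be the set of continuous pairs $c=(f,\sigma)$ on $\T^n$ for which $\sigma\sigma^\top$ is positive definite. It is open for the supremum norm. Put $L_c=f\cdot\nabla+\frac12\sigma\sigma^\top:\nabla^2$. We use three classical facts \cite[Theorems 9.6, 9.11 and 6.2]{GT}:
\begin{enumerate}[label=(E\arabic*)]
\item If $\varphi\in W^{2,p}(\T^n)$ and $L_c\varphi\ge0$, then $\varphi$ is constant.
\item $\|\varphi\|_{W^{2,p}}\le C_c(\|L_c\varphi\|_{L^p}+\|\varphi\|_{L^p})$.
\item If $c\in C^{1/2}$, then $\|\varphi\|_{C^{2,1/2}}\le C_c(\|L_c\varphi\|_{C^{1/2}}+\|\varphi\|_\infty)$.
\end{enumerate}
A probability measure $\pi$ is called invariant if $\int L_c\varphi\,d\pi=0$ for all $\varphi\in C^2(\T^n)$.

\begin{lemma}\label{lem:elliptic}
For $c\in\mc O$ there are an invariant probability measure $\pi_c$ and a unique $\Xi(c)\in W^{2,p}(\T^n;\R^n)$ such that
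\[
L_c\,\Xi(c)=\pi_c(f)-f,\qquad \pi_c(\Xi(c))=0.
\]
The maps $\Xi:\mc O\to C^1$ and $\pi:\mc O\to C(\T^n)^*$ are $C^\infty$. For $c\in C^{1/2}$ the invariant probability measure is unique, and $\Xi$ is continuous from $\mc O\cap C^{1/2}$, with the H\"older norm, to $C^2$.
\end{lemma}

\begin{proof}
Consider $T_c(\varphi,r)=r-L_c\varphi$, for $r\in\R$ and $\varphi$ of zero Lebesgue mean. We regard it as an operator with $\varphi\in W^{2,p}$ and values in $L^p$ or, when $c\in C^{1/2}$, with $\varphi\in C^{2,1/2}$ and values in $C^{1/2}$. By (E1) it is injective. By (E2) or (E3) and compact embedding, it is then bounded below. The same holds for every operator on the segment joining $L_c$ to the Laplacian, uniformly because the segment is compact. For the Laplacian the map is onto. By the method of continuity \cite[Theorem 5.2]{GT}, $T_c$ is invertible in both settings. Since $T_c$ is a polynomial in $c$, the map $c\mapsto T_c^{-1}$ is $C^\infty$, for the supremum norm in the first setting and the H\"older norm in the second.

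Write $T_c^{-1}g=(G_cg,\pi_c(g))$, so that
\begin{equation}\label{eq:poisson}
L_cG_cg=\pi_c(g)-g.
\end{equation}
Then $\pi_c(1)=1$ and $\pi_c(L_c\varphi)=0$. If $g\ge0$ and $\pi_c(g)<0$, then $L_cG_cg<0$, contradicting (E1). Hence $\pi_c$ is an invariant probability measure. When $c\in C^{1/2}$, integrating \eqref{eq:poisson} for smooth $g$ against any other one shows that it equals $\pi_c$. Finally, set $\Xi(c)=G_cf-\pi_c(G_cf)$. It is unique by (E1), and it has the stated regularity because $W^{2,p}$ embeds in $C^1$.
\end{proof}

\begin{proposition}\label{prop:cell}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The measure $\pi_{x,\mu}$ is continuous in $(x,\mu)\in\R^d\times\mc P(\R^d)$, and $\Phi$, $\nabla_x\Phi$, $S$, $\beta$ are bounded and continuous. The functions $S$, $\bar\beta$, $\bar B$, $\bar B^{-1}$ are bounded and continuous, and they are Lipschitz in all their arguments for $\mu\in\mc P_2(\R^d)$.
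\item The function $\Psi(x,y,\bx)=\Phi(x,y,\mu_\bx)$ is $C^2$ and satisfies \eqref{eq:Psibounds}. Moreover, $\nabla_j\Psi=\frac1N\Lambda(x,y,x_j,\mu_\bx)$, where $\Lambda$ is continuous and does not depend on $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c(x,\mu)=(f,\sigma)(x,\cdot,\mu)$, so that $\Phi(x,\cdot,\mu)=\Xi(c(x,\mu))$ by (A5). The functions $c(x,\mu)$ are uniformly bounded, Lipschitz and elliptic. They therefore lie in a subset $\mc K$ of $\mc O$ that is compact in $C^{1/2}$. On $\mc K$ the H\"older and uniform topologies agree. By Lemma \ref{lem:elliptic}, $\nabla_y^2\Phi$ is bounded and jointly continuous. Also $\pi$, $\Xi$ and the derivatives $\Xi'$, $\Xi''$ are bounded and Lipschitz on $\mc K$ for the supremum norm, being smooth maps restricted to a compact set.

By (A4) and \eqref{eq:lions}, the map $(x,\bx)\mapsto c(x,\mu_\bx)\in C(\T^d)$ is $C^2$. Let $\partial_\xi$ be the derivative in $\bx$ in the direction $\xi\in(\R^d)^N$. The Cauchy--Schwarz inequality gives
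\begin{equation}\label{eq:cbounds}
\|\partial_\xi c\|_\infty+\|\partial_\xi\nabla_xc\|_\infty\le CN^{-1/2}|\xi|,\qquad \sup_y\sum_j|\nabla_j^2c(y)|\le C.
\end{equation}
For the second bound we also used $N^{-2}\sum_j|\partial^2_\mu c(x_j,x_j)|\le N^{-2}\sum_{j,k}|\partial^2_\mu c(x_j,x_k)|$.

(i) The distance $\bW(\mu_\bx,\mu_{\bx'})$ is the minimum of $N^{-1/2}|\bx-\bx'|$ over relabelings. So \eqref{eq:cbounds} shows that $\nabla_xc$ is Lipschitz for $\bW$ between empirical measures of equal size, and by density on all of $\mc P_2(\R^d)$. Thus $c$ and $\nabla_xc$ are bounded, continuous and Lipschitz functions of $(x,\mu)$ with values in $C(\T^d)$. The same then holds for $\Phi=\Xi(c)$ and $\nabla_x\Phi=\Xi'(c)[\nabla_xc]$ with values in $C^1(\T^d)$, and for $\pi_{x,\mu}$ in total variation. Together with the bound on $\nabla_y^2\Phi$, this gives the claims for $S$, $\beta$, $\bar\beta$ and $\bar D$. Those for $\bar B^{\pm1}$ follow from (A6), since the square root and the inverse are smooth on positive definite matrices.

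(ii) By the chain rule, $(x,\bx)\mapsto\Psi(x,\cdot,\bx)\in C^1(\T^d)$ is $C^2$. As $\nabla_y^2\Psi$ is continuous, $\Psi$ is $C^2$ in all its variables. The formula for $\nabla_j\Psi$ holds with
\[
\Lambda(x,\cdot,x',\mu)=\Xi'(c(x,\mu))[\partial_\mu c(x,\mu)(x')],
\]
which is continuous by (A4). By \eqref{eq:cbounds}, the functions
\[
\partial_\xi\Psi=\Xi'[\partial_\xi c],\qquad \partial_\xi\nabla_x\Psi=\Xi'[\partial_\xi\nabla_xc]+\Xi''[\partial_\xi c,\nabla_xc]
\]
have $C^1(\T^d)$ norms at most $CN^{-1/2}|\xi|$. Taking the supremum over unit vectors $\xi$ gives the first bound in \eqref{eq:Psibounds}. The chain rule also bounds $\nabla_x^2\Psi$. Finally, for constant matrices $e_j$ of norm at most one,
\[
\sum_je_j:\nabla_j^2\Psi=\Xi'\Bigl[\sum_je_j:\nabla_j^2c\Bigr]+\sum_je_j:\Xi''[\nabla_jc,\nabla_jc].
\]
By \eqref{eq:cbounds}, the first term is bounded, and each of the $N$ summands of the second is $O(1/N)$. The supremum over the $e_j$ gives the second bound in \eqref{eq:Psibounds}.
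\end{proof}

\end{document}
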